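\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Zf}{\mathcal{Z}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Curvature and $\dbar$-Neumann eigenvalues]{Curvature, flat directions, and the growth of $\dbar$-Neumann eigenvalues}
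\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the eigenvalues below $Ck$ of the $\dbar$-Neumann Laplacian on $(0,q)$-forms with values in the $k$th power of a line bundle, over a smooth pseudoconvex domain of dimension $n$. Fu and Jacobowitz proved for $n=2$ that the count grows polynomially for every $C$ exactly when the boundary has finite type. We find, in all dimensions, the value of $C$ at which polynomial growth breaks down. It is the least amount of positive curvature carried by a $q$-plane along which the boundary is flat to infinite order. The formula holds for semipositive bundles in all degrees and for all bundles in degree $n-1$. It holds for all bundles in degree one under a condition that is automatic in surfaces and in Stein manifolds. Examples show that it fails without such hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

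On a compact complex manifold of dimension $n$, the complex Laplacian with values in the $k$th power of a hermitian holomorphic line bundle $E$ has $O(k^n)$ eigenvalues below $Ck$, whatever the constant $C$. Demailly \cite{De85} computed the leading term from the curvature of $E$ and deduced his holomorphic Morse inequalities. When there is a boundary, the Levi form enters as well. M\'etivier \cite{Me} found the Weyl law for strictly pseudoconvex domains, and Berman \cite{Be} proved Morse inequalities for nondegenerate boundaries. Recently Hsiao, Marinescu and Zhu \cite{HMZ} obtained a semiclassical Weyl law under condition $Z(q)$, for a metric depending on $k$.

Less is known when the Levi form degenerates. Fu \cite{Fu} proved that a smooth bounded pseudoconvex domain in $\C^2$ has finite type if and only if its $\dbar$-Neumann counting function grows polynomially. In $\C^n$ he showed that polynomial growth bounds the order of contact with smooth complex hypersurfaces. The main theorem of Fu and Jacobowitz \cite[Theorem 1.3]{FJ} concerns pseudoconvex domains in complex surfaces: the number of eigenvalues below $Ck$ on $E^k$-valued $(0,1)$-forms grows polynomially \emph{for every} $C$ if and only if the boundary has finite type. Their proof of necessity takes $C$ large. Here we determine what happens for a given $C$, on boundaries of any type and any dimension.

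Throughout, $(X,h)$ is a hermitian manifold of dimension $n\ge2$, and $\Omega\subset\subset X$ is a pseudoconvex domain with smooth defining function $r$. The hermitian holomorphic line bundle $E$ extends smoothly to $b\Omega$. Its curvature is $\Theta=(\varphi_{z_j\bar z_l})$, where $e^{-\varphi}$ is the squared length of a holomorphic frame. For $1\le q\le n-1$, let $N^q_k(\lambda)\le\infty$ be the rank of the spectral projection on $[0,\lambda]$ of the $\dbar$-Neumann Laplacian on $E^k$-valued $(0,q)$-forms. Put
\[
C_q^*=\sup\{C>0\mid N_k^q(Ck)=O(k^M)\text{ for some }M\},\qquad \sup\emptyset=0 .
\]
Thus $N^q_k(Ck)$ grows at most polynomially if $C<C_q^*$, and admits no polynomial bound if $C>C_q^*$. The geometry that governs $C^*_q$ is a directional version of the families of manifolds used by Catlin \cite{Ca83}.

\begin{definition}
A complex subspace $V\subset T_p^{1,0}X$, $p\in b\Omega$, is \emph{flat} if, in local coordinates, there are positive numbers $\tau_\nu\to0$ and holomorphic maps $f_\nu$ from the unit ball of $V$ to $\C^n$ such that, uniformly in $v$,
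\[
f_\nu(0)\to p,\qquad \frac{f_\nu(v)-f_\nu(0)}{\tau_\nu}\to v,\qquad r(f_\nu(v))=O(\tau_\nu^N)\ \text{ for every }N .
\]
Let $\Zf_q(p)$ be the set of flat $q$-planes at $p$, and $\Zf_q=\bigcup_p\Zf_q(p)$.
\end{definition}

The definition does not depend on the coordinates. Subspaces of flat spaces are flat, and a diagonal argument shows that $\Zf_q$ is compact. Expanding $r\circ f_\nu$ to second order and averaging over circles shows that a flat space lies in the null space $\Nl_p$ of the Levi form. Write $\tr_V\Theta=\tr_V^+\Theta-\tr_V^-\Theta$, where $\tr^\pm_V\Theta\ge0$ are the sums of the positive and negative parts of the eigenvalues of $\Theta|_V$ with respect to $h$. Set
\[
\kappa_q=\min_{V\in\Zf_q}\tr_V^+\Theta,\qquad \min\emptyset=\infty .
\]
Our main result is the following.

\begin{theorem}\label{main}
The equality $C_q^*=\kappa_q$ holds in each of the following cases.
\begin{enumerate}
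\item[(a)] At each $p\in b\Omega$, either $\Theta$ is semipositive on $\Nl_p$ or $\dim\Nl_p\le q$.
\item[(b)] $q=1$, and every component of $b\Omega$ has a point with $\dim\Nl_p\le1$.
\end{enumerate}
\end{theorem}

Case (a) includes all semipositive bundles, and all bundles when $q=n-1$. Case (b) includes all bundles when $X$ is Stein, because $b\Omega$ is then connected and has a strictly pseudoconvex point. With no hypothesis we have two-sided bounds. Finite $q$-type is meant in the sense of Catlin \cite{Ca87}; for $q=1$ it is finite type in the sense of D'Angelo.

\begin{theorem}\label{bounds}
For all $\Omega$, $E$ and $q$,
\[
\min_{V\in\Zf_q}\tr_V\Theta\ \le\ C_q^*\ \le\ \inf_{p\in b\Omega,\ V\in\Zf_q(p)}\big(\tr_V\Theta+\tr^-_{\Nl_p}\Theta\big).
\]
Moreover, $\Zf_q(p)$ is empty if and only if $p$ has finite $q$-type. Hence $C_q^*=\infty$ if and only if $b\Omega$ has finite $q$-type.
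\end{theorem}

For $n=2$ the last sentence is the theorem of Fu and Jacobowitz. In their setting our results read as follows.

\begin{corollary}
Let $n=2$, $C>0$, and let $L$ denote a unit complex tangent vector to $b\Omega$. If $\Theta(L,\bar L)>C$ at every point of infinite type, then $N^1_k(Ck)$ grows at most polynomially. If $\Theta(L,\bar L)<C$ at some point of infinite type, it does not.
\end{corollary}

One would like the formula $C^*_q=\kappa_q$ to hold always. It can fail in either direction.

\begin{theorem}\label{examples}
There is an example with $n=3$ and $C_1^*>\kappa_1$. There is an example with $X=\C^4$ and $C_2^*<\kappa_2$.
\end{theorem}

We make no assertion at $C=C_q^*$, and outside the cases of Theorem~\ref{main} we prove only the bounds of Theorem~\ref{bounds}.

Section~\ref{prelim} collects the tools. Section~\ref{lower} bounds $C^*_q$ from below. It applies the multiplier rules of Kohn \cite{Ko} along a sequence of points, and then proves a formal version of a theorem of Diederich and Forn\ae ss \cite{DF} (compare \cite{BF}, the formal orbits of \cite{Za}, and the Levi core of \cite{DM}). Section~\ref{upper} gives the upper bound by combining Catlin's necessity argument \cite{Ca83} with Gaussian wave packets, and completes the proofs of Theorems~\ref{main}(a) and~\ref{bounds}. Section~\ref{one} proves Theorem~\ref{main}(b). The argument there is related to the converses of H\"ormander's theorem in \cite{Bn,HI} and to Demailly's approximation method \cite{De92}. The examples are in Section~\ref{ex}.

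\section{Preliminaries}\label{prelim}

\subsection{The basic identity}
Smooth extension of $E$ means that near each boundary point there is a frame, holomorphic in $\Omega$, whose weight $\varphi$ is smooth up to $b\Omega$. We work in such frames. Write $\|u\|_\psi$ for the $L^2$ norm with weight $e^{-\psi}$, and $Q_\psi(u)=\|\dbar u\|_\psi^2+\|\dbar^*_\psi u\|^2_\psi$. The subscript is dropped when $\psi=0$. In the Euclidean metric, $|d\bar z_j|=|\partial_{z_j}|=1$.

We use the metric to identify a $(0,q)$-form with a multivector field $u=\sum' u_I\,\partial_{z_I}$, and we put $\bar\nabla u=\sum'\dbar u_I\otimes\partial_{z_I}$. A \emph{test form} is smooth on $\overline\Omega$ and satisfies $\partial r\ip u=0$ on $b\Omega$. Test forms are dense in the domain of $Q_\psi$. For a hermitian form $H$, put $H[u]=\sum_K'\sum_{j,l}H_{j\bar l}u_{jK}\overline{u_{lK}}$ in an orthonormal frame. Let
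\[
\E_\psi(u)=\int_\Omega|\bar\nabla u|^2e^{-\psi}dV+\int_{b\Omega}\partial\dbar r[u]\,e^{-\psi}\frac{dS}{|\nabla r|}.
\]
Both terms are nonnegative. For a fixed multivector field, a change of metric changes $\E_\psi$ by a bounded factor. The Morrey--Kohn--H\"ormander identity (\cite[Section 3.1]{Ho}, \cite[Section 1.4]{MM}) says that for test forms
\begin{equation}\label{MKH}
Q_\psi(u)=\E_\psi(u)+\int_\Omega\partial\dbar\psi[u]e^{-\psi}dV+O\big(\|u\|_\psi\E_\psi(u)^{1/2}+\|u\|_\psi^2\big).
\end{equation}
The constant is independent of $\psi$, and the error is absent for the Euclidean metric. If $\psi=k\varphi$ and one of $Q_\psi(u)$, $\E_\psi(u)$ is $O(k)\|u\|^2_\psi$, then so is the other, and the error is $O(\sqrt k)\|u\|^2_\psi$. The same holds for sums over finite families of forms. Clearly
\begin{equation}\label{gauge}
\E(e^{-\psi/2}u)\lesssim\E_\psi(u)+\sup|d\psi|^2\|u\|_\psi^2 .
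\end{equation}
Since $ru$ vanishes on $b\Omega$, we have $\|ru\|_{H^1}^2\lesssim\E(u)+\|u\|^2$. Weyl's bound for Dirichlet eigenvalues therefore gives, for $\Lambda\ge1$,
\begin{equation}\label{weyl}
\Lambda\|ru\|^2\le\E(u)+\|u\|^2\quad\text{on a subspace of codimension }O(\Lambda^n).
\end{equation}

\subsection{Local thresholds}
Fix $q$. Let $n_k(B,C)$ be the supremum of the dimensions of the spaces of test forms supported in $B$ on which $Q_{k\varphi}(u)\le Ck\|u\|^2_{k\varphi}$. The negative index of hermitian forms is subadditive. Hence, if linear maps $T_\alpha$ send a space $S$ to test forms supported in $B^\alpha$, and
\[
\sum_\alpha Q_{k\varphi}(T_\alpha u)<Ck\sum_\alpha\|T_\alpha u\|^2_{k\varphi}\qquad(0\ne u\in S),
\]
then
\begin{equation}\label{count}
\dim S\le\sum_\alpha n_k(B^\alpha,C).
\end{equation}
Let $c(p,\varphi)\in[0,\infty]$ be the supremum of the $C>0$ for which $n_k(B,C)$ grows at most polynomially for some neighborhood $B$ of $p$. It is lower semicontinuous in $p$, and it is infinite at interior points by \eqref{MKH}--\eqref{weyl}. If $\sum\chi_\alpha^2=1$, then $\sum Q_{k\varphi}(\chi_\alpha u)=Q_{k\varphi}(u)+O(\|u\|^2_{k\varphi})$. So \eqref{count} and the min-max principle give
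\begin{equation}\label{local}
C_q^*=\min_{p\in b\Omega}c(p,\varphi).
\end{equation}

\subsection{Sliding discs and interpolation}
Let $B_t=\{|z|<t\}$, $z=(z',z_n)$ and $\n=(0,\dots,0,1)$. A \emph{special chart} at $p\in b\Omega$ is a chart centered at $p$ and containing $\overline{B_4}$, over which $E$ is trivialized, and in which we can and do take
\[
r=\Re z_n+\rho(z',\Im z_n),\qquad d\rho(0)=0,\quad|\nabla\rho|\le1/100 .
\]
Such charts are obtained by dilation. There is a smoothly bounded pseudoconvex domain $G\subset\Omega\cap B_1$ that coincides with $\Omega$ near $p$ \cite{Am,Bl}. A \emph{small ball} is a ball about $p$ near whose closure $G$ and $\Omega$ coincide.

Put $\theta=\arg r_{z_n}$, so $|\theta|\le1/100$. A \emph{disc} is a holomorphic map $f$ on the unit disc that is smooth up to the circle; when we say that it lies in a set, we include its boundary. Its center is $f(0)$, and $\langle g\rangle_f$ is the mean of $g\circ f$ over the circle. The next lemma plays the part that an estimate of Forn\ae ss and Sibony \cite{FS} plays in \cite{Fu,FJ}.

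\begin{lemma}\label{slide}
There is $R_0>0$ such that the following holds for every disc $f$ in $\Omega\cap B_3$, with $z=f(0)$ and $\theta_0=\langle\theta\rangle_f$.
\begin{enumerate}
\item For $0<R\le R_0$ and real $s$, there is a disc $\tilde f$ in $\Omega\cap B_4$ with $|\tilde f-f|\le2R$ and center $z+(ise^{-i\theta_0}+O(s^2/R))\n$.
\item $|\theta(z)-\theta_0|\lesssim|r(z)|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be holomorphic with $\Im g=\theta\circ f$ on the circle and $g(0)=i\theta_0$. For $s\ne0$ put $w=is/(e^g-is/R)$. Then $\Re(-e^{-i\Im g}/w)=\cos(\Im g)/R\ge1/(2R)$. So $w$ is holomorphic and $|w|\le2R$, and on the circle $\Re(e^{i\theta\circ f}w)\le-|w|^2/(2R)$. If $R_0$ is small, Taylor's formula gives $r(f+tw\n)\le r(f)$ on the circle for $0\le t\le1$. By the continuity principle, $\tilde f=f+w\n$ lies in the pseudoconvex set $\Omega\cap B_4$. This proves (1). With $R=R_0$ we get
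\[
0>r(\tilde f(0))=r(z)-2|r_{z_n}(z)|\,s\sin(\theta(z)-\theta_0)+O(s^2).
\]
Taking $s=\pm|r(z)|^{1/2}$ proves (2).
\end{proof}

\begin{lemma}\label{interp}
Let $\delta$ be small and $J=\lfloor\delta^{-1/8}\rfloor$. Let $z^1,\dots,z^J\in\Omega\cap B_1$ lie on one complex line parallel to $\n$, with $|r(z^j)|\lesssim\delta$ and mutual distances $\gtrsim\delta^{7/8}$. If $\psi$ is bounded and plurisubharmonic on $\Omega\cap B_4$, there are holomorphic functions $F_j$ there with
\[
F_j(z^i)=\delta_{ij}e^{\psi(z^j)/2},\qquad\int_{\Omega\cap B_4}|F_j|^2e^{-\psi}\lesssim1 .
\]
The constant is independent of $\delta$ and $\psi$.
\end{lemma}

\begin{proof}
The Ohsawa--Takegoshi theorem \cite{OT} extends holomorphic functions from an affine slice of a bounded pseudoconvex open set, with an $L^2(e^{-\psi})$ bound depending only on dimension and diameter. Use it to extend the value $e^{\psi(z^j)/2}$ from $z^j$ to the slice by the line. Multiply by
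\[
\Pi_j=\prod_{i\ne j}\frac{z_n-z_n^i}{z_n-z_n^i-K\delta},
\]
where the constant $K$ is so large that the poles are at distance at least $\delta$ from the slice. At any point of the slice, all factors are bounded and all but at most one are $1+O(\delta^{1/8})$. At $z^j$ there is no exception. Thus $|\Pi_j|\lesssim1$ and $|\Pi_j(z^j)|\gtrsim1$. Divide by $\Pi_j(z^j)$ and extend from the slice.
\end{proof}

\section{Multipliers and flat subspaces}\label{lower}

\subsection{The lower bound}
The aim of this section is the following estimate.

\begin{proposition}\label{low}
We have $c(p,\varphi)\ge\min\{\tr_V\Theta\mid V\in\Zf_q(p)\}$. If $\dim\Nl_p\le q$, the same holds with $\tr_V^+$ in place of $\tr_V$.
\end{proposition}

Given real numbers $k=k_\nu\to\infty$, call a sequence \emph{negligible} if it is $O(k^{-N})$ for every $N$.

\begin{proposition}\label{conc}
Let $B$ be a small ball and $W$ a continuous field of hermitian forms on $\Lambda^qT^{1,0}X$ over $\overline B$. Suppose that test forms $u_\nu$ supported in $B$ satisfy
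\[
\|u_\nu\|=1,\quad\E(u_\nu)\lesssim k^2,\quad\|ru_\nu\|\text{ is negligible},\quad\int W(u_\nu)\,dV\le C+o(1).
\]
Then there are a flat space $U$ at a point of $b\Omega\cap\overline B$ and a unit vector $\xi\in\Lambda^qU$ with $W(\xi)\le C$.
\end{proposition}

We first deduce Proposition~\ref{low}, and then prove Proposition~\ref{conc} in the next two subsections.

\begin{proof}[Proof of Proposition~\ref{low}]
Let $C>c(p,\varphi)$, and let $B$ be any small ball. There are $k=k_\nu\to\infty$ with $n_k(B,C)\ge k^{n\nu+1}$. Apply \eqref{weyl} with $\Lambda=k^\nu$ to the forms $e^{-k\varphi/2}u$. In view of \eqref{MKH} and \eqref{gauge}, we find $u$ with $\|u\|_{k\varphi}=1$ and $Q_{k\varphi}(u)\le Ck$ such that $u_\nu=e^{-k\varphi/2}u$ satisfies the hypotheses of Proposition~\ref{conc} with $W=\Theta[\,\cdot\,]$. The minimum of $\Theta[\xi]$ over unit vectors of $\Lambda^qU$ is the sum of the $q$ lowest eigenvalues of $\Theta|_U$. This is $\tr_V\Theta$ for some $q$-plane $V\subset U$. Shrinking $B$ and using the compactness of $\Zf_q$ proves the first assertion.

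For the second we may assume $\dim\Nl_p=q$. Take an orthonormal frame $L_1,\dots,L_n$ near $p$ with $L_jr=0$ for $j<n$. Choose it so that on $b\Omega$ the fields $L_1,\dots,L_q$ span the eigenspaces of the $q$ lowest Levi eigenvalues, and so that they diagonalize $\Theta|_{\Nl_p}$. Let $u_0$ be the coefficient of $L_1\wedge\dots\wedge L_q$ in $u$, and put
\[
I_j=\|\bar L_ju_0\|^2_{k\varphi}+\int_{b\Omega}\partial\dbar r(L_j,\bar L_j)|u_0|^2e^{-k\varphi}\frac{dS}{|\nabla r|}\ge0 .
\]
Then $\E_{k\varphi}(u)\ge\sum_{j\le q}I_j-O(\sqrt k)$. The integration by parts that gives \eqref{MKH} also gives
\[
I_j+k\int\Theta(L_j,\bar L_j)|u_0|^2e^{-k\varphi}dV=\|\bar L_j^*u_0\|_{k\varphi}^2+O(\sqrt k),
\]
where $\bar L_j^*$ is the weighted formal adjoint. Use this for those $j\le q$ with $\Theta_p(L_j,\bar L_j)<0$. It shows that we may take $W(u)=\Theta[u]-\sum\Theta(L_j,\bar L_j)|u_0|^2$, summed over these $j$. Near $p$, the space $U$ can only be the span of $L_1,\dots,L_q$. Shrinking $B$ gives $\tr^+_{\Nl_p}\Theta\le C$.
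\end{proof}

\subsection{Choice of a sequence of points}
Let $\omega=\partial\dbar r$ and $Z_j=r_{z_n}\partial_{z_j}-r_{z_j}\partial_{z_n}$. Let $\A$ be the countable algebra generated over $\Q(i)$ by the $z_j$, the $\bar z_j$, the function $r$ and all its derivatives. List as $(g_m,\alpha_m)$ the pairs $(g,\partial g)$ with $g\in\A$ real, and the pairs $(r,\omega(\cdot,\bar Z_j))$. We claim that for test forms supported in $B$ and all $s>0$,
\begin{equation}\label{hardy}
\int\frac{|\alpha_m\ip u|^2}{(g_m^2+s^2)^{1/4}}\le C_m\big(\E(u)+\|u\|^2\big).
\end{equation}
We may use the Euclidean metric to check this. Put $a=\alpha_m\ip u$. For a pair of the first kind, $F=\int_0^{g}(t^2+s^2)^{-1/4}dt$ is bounded uniformly in $s$. By the boundary condition, the left side of \eqref{hardy} equals
\[
\sum_{j,K}\int F_{z_j}u_{jK}\bar a_K=-\sum_{j,K}\int F\big(\partial_{z_j}u_{jK}\,\bar a_K+u_{jK}\overline{\partial_{\bar z_j}a_K}\big),
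\]
and \eqref{MKH} bounds this expression. For a pair of the second kind, the Schwarz inequality for the Levi form gives $\int_{bG}|a|^2\lesssim\E(u)$. Split each $a_K$ into a harmonic function on $G$ and a function vanishing on $bG$. The $L^2$ norms of the first on hypersurfaces parallel to $bG$ are controlled by its boundary norm. The $H^1$ norm of the second is $O(\|\dbar a_K\|)$, and Hardy's inequality applies to it. This proves \eqref{hardy}.

Now put $\eta=\|ru_\nu\|$ and, where $u_\nu\ne0$, put $\xi=u_\nu/|u_\nu|$ and
\[
\Psi=\frac{r^2}{\eta^2}+k^{-2}\sum_m\eps_m\frac{|\alpha_m\ip\xi|^2}{(g_m^2+\eta^2)^{1/4}} .
\]
For small enough $\eps_m>0$, independent of $\nu$, we have $\int\Psi|u_\nu|^2dV\le2$. So there is a point $p_\nu$ where $W(\xi)+\Psi/k\le C+o(1)$. Let $\xi_\nu=\xi(p_\nu)$. Then $W(\xi_\nu)\le C+o(1)$ and $\Psi(p_\nu)=O(k)$. It follows that $r(p_\nu)$ is negligible and that, along any subsequence,
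\begin{equation}\label{rule}
g_m(p_\nu)\text{ negligible}\quad\Longrightarrow\quad\alpha_m(p_\nu)\ip\xi_\nu\text{ negligible}.
\end{equation}
After a negligible displacement we may assume $p_\nu\in b\Omega$.

Pass to a subsequence along which $-\log|g(p_\nu)|/\log k$ converges in $[0,\infty]$ for every $g\in\A$. Let $\Rg$ be the ring of quotients $g/g'$, where $g,g'\in\A$ and $g'(p_\nu)$ is not negligible. We regard these as germs at $p_\nu$ for large $\nu$. The ring is closed under differentiation and conjugation, and each element is $O(k^N)$ at $p_\nu$ for some $N$. The elements that are negligible at $p_\nu$ form an ideal $\m$, and all other elements are invertible. We write $\equiv$ for congruence modulo $\m$. All vector fields in the rest of this section have coefficients in $\Rg$.

\subsection{Formal integration}
Call a complex vector field $Z$ \emph{horizontal} if $\partial r(Z)\equiv\dbar r(Z)\equiv0$. Let $\K$ be the set of horizontal fields $Y$ such that $Y\m\subset\m$ and $\omega(Y,Z)\equiv0$ for all horizontal $Z$. It is an $\Rg$-module, closed under conjugation.

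\begin{lemma}\label{lie}
$\K$ is a Lie algebra.
\end{lemma}

\begin{proof}
Let $Y,T\in\K$ and let $Z$ be horizontal. Adding to $Y$ or $T$ a field with coefficients in $\m$ changes $[Y,T]$ by such a field. We may thus assume that $\partial r$ and $\dbar r$ vanish identically on $Y,T,Z$. Then $\partial r([Y,Z])=-\dbar r([Y,Z])=\omega(Y,Z)\equiv0$. So $[Y,Z]$ is horizontal, as are $[T,Z]$ and $[Y,T]$. The identity $d\omega(Y,T,Z)=0$ now reduces to
\[
\omega([Y,T],Z)\equiv Z\omega(Y,T).
\]
Let $L$ be a $\Q(i)$-linear combination of the $(1,0)$-parts of $Y,\bar Y,T,\bar T$. Then $\omega(L,\bar L)=g/|g'|^2$, where $g\in\A\cap\m$ is nonnegative on $b\Omega$ and $g'\notin\m$. The tangential gradient of such a $g$ is $O(\sqrt g)$, so $Z\omega(L,\bar L)\equiv0$. Polarization gives $Z\omega(Y,T)\equiv0$.
\end{proof}

Let $\eps$ be a real formal variable. For $w\in z+\eps\Rg[[\eps]]^n$, let $r[w]\in\Rg[[\eps]]$ be the composition defined by the Taylor series of $r$ at $z$. If $Y$ is a series of real vector fields without constant term in $\eps$, then $e^Y$ is pullback by the formal flow of $Y$. Therefore
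\begin{equation}\label{flow}
e^Y(r[w])=r[e^Yw].
\end{equation}

\begin{lemma}\label{reflect}
If $L\in\K$ has type $(1,0)$, then $r[e^{\eps L}z]\equiv0$ coefficientwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lie} and the Campbell--Hausdorff formula, we can solve $e^{\eps L}=e^Ye^{iT}$ order by order, with real $Y,T\in\eps\K[[\eps]]$. Conjugation gives $e^{\eps\bar L}=e^Ye^{-iT}$. Since $\bar Lz=0$, we get $e^{-iT}z=e^{-Y}z$. Put
\[
\Phi(s,t)=r[e^{(s+it)T}z]=\sum_m\eps^m\Phi_m(s,t),
\]
where the $\Phi_m$ are polynomials. By \eqref{flow},
\begin{equation}\label{three}
\Phi(s,0)=e^{sT}r,\quad\partial_t\Phi(s,0)=ie^{sT}(\partial r(T)-\dbar r(T)),\quad\Phi(s,-1)=e^{sT}e^{-Y}r .
\end{equation}
All three are $\equiv0$. As $r[e^{\eps L}z]=e^Y\Phi(0,1)$, it suffices to prove $\Phi\equiv0$.

Suppose that $m$ is least with $\Phi_m\not\equiv0$. Let $a_\nu\ge k^{-N}$ be the largest modulus of a coefficient of $\Phi_m$ at $p_\nu$. Along a subsequence, $\Phi_m/a_\nu$ evaluated at $p_\nu$ tends to a real polynomial $P\ne0$. Truncate $e^{\lambda T}z$ after the term $\eps^m$, evaluate at $p_\nu$, and set $\eps=k^{-N'}$ with $N'$ fixed and large. This gives holomorphic polynomial maps $w_\nu(\lambda)$, $\lambda=s+it$, such that locally $w_\nu'\to0$ and
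\[
(r\circ w_\nu)/(a_\nu\eps^m)\to P\quad\text{in }C^2 .
\]
Indeed, the lower terms are negligible, and the Taylor remainder is $O(k^{N''}\eps^{m+1})$ with $N''$ independent of $N'$. Near $b\Omega$, pseudoconvexity gives $\omega(v,\bar v)\ge-K(|r||v|^2+|v||\partial r(v)|)$. Taking $v=w_\nu'$ and passing to the limit shows that $P$ is subharmonic.

Let $b(t)s^d$ be the leading term of $P$ as a polynomial in $s$. Letting $s\to+\infty$ in $\Delta P\ge0$ shows that $b$ is convex. By \eqref{three}, $b(0)=b'(0)=b(-1)=0$. Hence $b=0$ on $[-1,0]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conc}]
Among the $\alpha_m$ with $g_m\in\m$, choose a basis $\beta_{d+1},\dots,\beta_n$ for their span over the field $\Rg/\m$. Complete it to a coframe over $\Rg$, with dual frame $L_1,\dots,L_n$. Then $L_1,\dots,L_d\in\K$. Let $U_\nu$ be their span at $p_\nu$. By \eqref{rule}, the distance from $\xi_\nu$ to $\Lambda^qU_\nu$ is negligible, and in particular $d\ge q$. Along a subsequence, $U_\nu\to U$ and $\xi_\nu\to\xi\in\Lambda^qU$, with $W(\xi)\le C$.

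It remains to see that $U$ is flat. Consider the formal holomorphic map $f(\zeta)=\exp(\sum_{j\le d}\zeta_jL_j)z$. Lemma~\ref{reflect} applies to $\sum\zeta_jL_j$ for all $\zeta\in\Q(i)^d$. So every Taylor coefficient of $r[f(\zeta)]$ in $(\zeta,\bar\zeta)$ lies in $\m$. Fix $M$, truncate $f$ at degree $M$, and evaluate its coefficients at $p_\nu$. Substitute $\zeta_j=\tau\beta_j(v)$, where $v\in U_\nu$, $|v|<1$, and $\tau=k^{-N'}$. If $N'$ is large in terms of $M$, the resulting maps satisfy $f_\nu(v)=p_\nu+\tau v+o(\tau)$ and $|r\circ f_\nu|\le\tau^M$ for large $\nu$. A diagonal argument in $M$ finishes the proof.
\end{proof}

\section{Construction of forms with low energy}\label{upper}

We now prove the opposite estimate.

\begin{proposition}\label{up}
If $V\in\Zf_q(p)$, then $c(p,\varphi)\le\tr_V\Theta+\tr^-_{\Nl_p}\Theta$.
\end{proposition}

\subsection{Forms directed along a flat subspace}
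Take a special chart $z=(x,y)\in\C^q\times\C^{n-q}$ in which $V=\C^q\times0$. Let $u_V$ be the component of $u$ along $\partial_{x_1}\wedge\dots\wedge\partial_{x_q}$.

\begin{lemma}\label{many}
Let $B$ be a small ball and $M>0$. Along a sequence $k\to\infty$ there are spaces $S_k$ of test forms supported in $B$, with $\dim S_k\ge k^M$, on which uniformly
\[
\E(u)=o(k)\|u\|^2,\qquad\|u-u_V\|=o(1)\|u\| .
\]
\end{lemma}

\begin{proof}
We may use the Euclidean metric. The image of the map $f_\nu$ in the definition of flatness contains a graph $y=g(x)$ over a ball $|x-x_0|<c_0\tau_\nu$, with $dg=o(1)$ and $d^2g=o(1/\tau_\nu)$. Let $\ell$ be the affine part of $g$ at $x_0$. Put
\[
\tau=\tau_\nu^2,\qquad\zeta=(x-x_0)/\tau,\qquad\delta=\tau^N,\qquad J=\lfloor\delta^{-1/8}\rfloor,
\]
with $N$ fixed and large. For $|\zeta|<8$ and large $\nu$ we have $|g-\ell|\le\tau^{3/2}$, and $f(\zeta)=(x,g(x))-2\delta\n$ satisfies $-3\delta\le r\circ f\le-\delta$.

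\emph{Step 1: parallel copies of the graph.}
By Lemma~\ref{slide}(2), $\vartheta=\theta\circ f$ has the mean value property on circles in complex lines, up to $O(\sqrt\delta)$. Let $\beta$ be a radial bump function in the unit ball of $\C^q$ with integral one. Then $\vartheta*\beta=\vartheta+O(\sqrt\delta)$. On each complex line parallel to a vector $v$, the function $\partial_v\dbar_v\beta$ is rotation invariant with integral zero. Hence $\partial\dbar(\vartheta*\beta)=O(\sqrt\delta)$, and $\partial\dbar(\vartheta*\beta*\beta)=O(\sqrt\delta)$ with all derivatives. The $\partial\dbar$-lemma on a ball yields a holomorphic function $\gamma=O(1)$ on $|\zeta|<4$ with $\Im\gamma=\vartheta+O(\sqrt\delta)$. Set
\[
f_j=f+ij\delta^{7/8}e^{-\gamma}\n,\qquad1\le j\le J .
\]
These maps parametrize graphs $y=g_j(x)$, and $r\circ f_j=r\circ f+O(\delta^{5/4})$.

\emph{Step 2: a weighted problem.}
Take a smooth convex nondecreasing $\chi$, zero near $0$, with $\chi'(|z|^2)>0$ outside $\frac12B$. Put
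\[
\psi=\tau^{-3}\big(|y-\ell(x)|^2+\chi(|z|^2)\big),\qquad\sigma=\tau^{-1/4}(1+|\zeta|^2)^{1/2}.
\]
Let $S$ be the spectral subspace for $[0,1]$ of the $\dbar$-Neumann Laplacian on $(0,q)$-forms on $G$ with weight $e^{2\sigma-\psi}$. We claim that $\dim S\ge J$ for large $\nu$.

Suppose not. Let $F_j$ be given by Lemma~\ref{interp} for $\psi$ and the points $f_j(0)$. There is $F=\sum a_iF_i$, with $\max|a_i|=|a_j|=1$ for some $j$, such that the closed form $\alpha=F\beta(\zeta)\,d\bar x_1\wedge\dots\wedge d\bar x_q$ is orthogonal to $S$. Then $\alpha=\dbar v$ with
\[
\|e^\sigma v\|_\psi\le\|e^\sigma\alpha\|_\psi\lesssim J\exp(\sqrt2\,\tau^{-1/4}).
\]
Let $\tilde y=10(y-g_j(x))/\delta$. The tube $\{|\zeta|\le3,\ |\tilde y|\le1\}$ lies in $G$, and $\psi=O(1)$ on it. Consider the $(n,n-q)$-form
\[
\Xi=\chi_1(\zeta)\beta_1(\tilde y)\,d\zeta\wedge d\tilde y\wedge d\bar{\tilde y},
\]
supported in the tube, where $\beta_1$ is a radial bump function and $\chi_1=1$ for $|\zeta|\le2$. By the mean value property, $\int\alpha\wedge\Xi$ is a fixed nonzero multiple of $\tau^qF(f_j(0))$. It also equals $\pm\int v\wedge\dbar\Xi$, and $\sigma\ge\sqrt5\,\tau^{-1/4}$ on the support of $\dbar\Xi$. Thus
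\[
1\le|F(f_j(0))|\le\delta^{-O(1)}\exp\big(-(\sqrt5-\sqrt2)\tau^{-1/4}\big),
\]
which is false for small $\tau$. This proves the claim.

\emph{Step 3: removing the weight.}
Multiply the forms in $S$ by $e^\sigma$ and use $|d\sigma|\lesssim\tau^{-5/4}$. By density we get a $J$-dimensional space of test forms on $G$ with $Q_\psi(u)\lesssim\tau^{-5/2}\|u\|_\psi^2$. By \eqref{MKH}, the same bound holds for $\E_\psi(u)$ and for $\int\partial\dbar\psi[u]e^{-\psi}$. Now $\psi$ carries the factor $\tau^{-3}$, and $d\ell\to0$. So both $u-u_V$ and the part of $u$ outside $\frac12B$ have weighted norm $o(\|u\|_\psi)$. Multiply by $e^{-\psi/2}$ and by a cutoff function supported in $B$ and equal to one on $\frac12B$. By \eqref{gauge}, the resulting forms have $\E(u)\lesssim\tau^{-6}\|u\|^2$. Take $k=\lceil\tau^{-7}\rceil$ and $N>56M$.
\end{proof}

\subsection{Twisting by the line bundle}
Below, $\tr^-$ without a subscript refers to the whole tangent space.

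\begin{lemma}\label{gauss}
Let $\sigma$ be smooth and real near $p$, and let $b>\tr^-\partial\dbar\sigma(p)$. On a fixed neighborhood of $p$ there are, for large $k$, $O(k^{2n})$ smooth functions $s_x$ with
\[
\sum|s_x|^2e^{-k\sigma}=1+o(1),\qquad\sum|\dbar s_x|^2e^{-k\sigma}\le bk .
\]
\end{lemma}

\begin{proof}
Use coordinates orthonormal at $p$. Write $\sigma(z)=2\Re P_x(z)+H_x(z-x)+O(|z-x|^3)$, with $P_x$ holomorphic and $H_x$ the complex Hessian at $x$. Let $A=2H_p^-+\eps I$, where $H_p^-\ge0$ is the negative part of $H_p$. Then $H_x+A>0$ near $p$. For $x\in k^{-1}\mathbb Z^{2n}$ near $p$ put
\[
s_x(z)=\Big(\frac{\det(H_x+A)}{(\pi k)^n}\Big)^{1/2}\chi\big(k^{2/5}(z-x)\big)\,e^{kP_x(z)-kA(z-x)/2},
\]
where $\chi$ is a cutoff function equal to one near $0$. The two sums are Riemann sums for Gaussian integrals. The first is $1+o(1)$. In the Euclidean norm, the second is $\frac k4\tr(A^2(H_z+A)^{-1})+o(k)$. At $z=p$ the coefficient of $k$ is at most $\tr^-H_p+n\eps/4$. Choose $\eps$, and then the neighborhood, small.
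\end{proof}

For any functions $s_x$ with $\sum|s_x|^2e^{-k\sigma}=1+o(1)$, the triangle inequality gives
\begin{equation}\label{twist}
\Big(\sum\E_{\psi+k\sigma}(s_xu)\Big)^{1/2}\le(1+o(1))\E_\psi(u)^{1/2}+\Big(\int\sum|\dbar s_x|^2e^{-k\sigma}|u|^2e^{-\psi}\Big)^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{up}]
Let $b>\tr^-_{\Nl_p}\Theta$. For hermitian forms $H$ and $P\ge0$, we have $\tr^-(H+AP)\to\tr^-_{\ker P}H$ as $A\to\infty$. Applying this twice, we choose $A$ and then $A'$ so that $\sigma=\varphi+Ar+A'r^2$ has $\tr^-\partial\dbar\sigma(p)<b$. Take $s_x$ from Lemma~\ref{gauss}. Let $\chi$ be smooth, zero on $[-1,0]$ and one on $(-\infty,-2]$, and put
\[
t_x=s_x\exp\big(-\tfrac k2(Ar+A'r^2)\chi(k^2r)\big).
\]
Then, on $\Omega$ near $p$,
\[
\sum|t_x|^2e^{-k\varphi}=1+o(1),\qquad\sum|\dbar t_x|^2e^{-k\varphi}\le(b+o(1))k+O(k^6r^2).
\]
By \eqref{weyl}, $k^6\|ru\|^2=o(1)\|u\|^2$ on a subspace of $S_k$ of codimension $O(k^{7n})$. On that subspace \eqref{twist} gives $\sum\E_{k\varphi}(t_xu)\le(b+o(1))k\|u\|^2$. Given $\eps>0$, take $B$ small enough. Then \eqref{MKH} and the estimate for $u-u_V$ give
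\[
\sum Q_{k\varphi}(t_xu)<(b+\tr_V\Theta+\eps)k\sum\|t_xu\|^2_{k\varphi}\qquad(u\ne0).
\]
By \eqref{count}, $n_k(B,b+\tr_V\Theta+\eps)\gtrsim k^{M-2n}$ along a sequence, for every $M>7n$.
\end{proof}

Propositions~\ref{low} and~\ref{up}, together with \eqref{local}, prove Theorem~\ref{main}(a) and the inequalities in Theorem~\ref{bounds}. Here we use that $V=\Nl_p$ when $V\in\Zf_q(p)$ and $\dim\Nl_p\le q$.

\subsection{The finite type condition}
We finish the proof of Theorem~\ref{bounds}. By Catlin's theorem \cite[Theorem 1.1]{Ca87}, $p$ has finite $q$-type if and only if an estimate $\|u\|_{H^\eps}^2\lesssim\E(u)+\|u\|^2$, $\eps>0$, holds for test forms supported near $p$. Such an estimate gives $c(p,\varphi)=\infty$, by \eqref{MKH}, \eqref{gauge} and Weyl's bound. Then $\Zf_q(p)=\emptyset$ by Proposition~\ref{up}.

Conversely, if $\Zf_q(p)=\emptyset$, there are no flat $q$-planes over the closure of some small ball $B$. It follows that for some $N$, all test forms supported in $B$ satisfy
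\begin{equation}\label{poly}
\|u\|^{2N+1}\le\|ru\|\big(\E(u)+2\|u\|^2\big)^N .
\end{equation}
Indeed, unit forms $u_\nu$ violating this for $N=\nu^2$ would contradict Proposition~\ref{conc}, with $W=0$ and $k_\nu=(\E(u_\nu)+2)^\nu$.

Let $u$ be supported in $\frac12B$, with $\E(u)+\|u\|^2=1$. Let $u^{(j)}$ be its dyadic piece of tangential frequency $2^j$, taken componentwise in a boundary frame and cut off to $B$. The usual commutator estimate for tangential operators of order zero gives $\E(u^{(j)})\lesssim1$. Also $\|ru^{(j)}\|\lesssim2^{-j}\|ru\|_{H^1}\lesssim2^{-j}$. By \eqref{poly}, $\|u^{(j)}\|\lesssim2^{-j/(2N+1)}$. This is a tangential subelliptic estimate, which implies the full one because the boundary is noncharacteristic \cite{Ko}. \qed

\section{Hearing the curvature with $(0,1)$-forms}\label{one}

In this section $q=1$. We must remove the term $\tr^-_{\Nl_p}\Theta$ from Proposition~\ref{up}. The first example in Section~\ref{ex} shows that this cannot be done locally. The global input is the following.

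\begin{proposition}\label{prop}
Suppose $C_1^*>0$. Let $\Gamma$ be a component of $b\Omega$ containing a point $p_0$ such that $\Theta$ is positive definite on $\Nl_{p_0}$, where $\Nl_{p_0}=0$ is allowed. Then $\Theta\ge0$ on every flat line over $\Gamma$.
\end{proposition}

\subsection{Proof of Theorem~\ref{main}(b)}
Grant Proposition~\ref{prop} for now. We know that $C_1^*\ge\kappa_1$. Suppose that $C_1^*>\kappa_1$, and let $V\in\Zf_1(p)$ realize $\kappa_1$. We shall change the metric of $E$ so that its curvature is negative on $V$ while its threshold stays positive.

First let $\varphi=\varphi'+\sigma$, with complex Hessians $\Theta=\Theta'+H$ at a boundary point $p'$, and put $b=\tr^-H$. We claim that
\begin{equation}\label{change}
c(p',\varphi')=0\quad\Longrightarrow\quad c(p',\varphi)\le\|H\|+b+2(b\|\Theta'\|)^{1/2}.
\end{equation}
Indeed, consider a unit form supported close to $p'$ with $Q_{k\varphi'}(u)\le\eps k$. It has $\E_{k\varphi'}(u)\le(\|\Theta'\|+2\eps)k$. Take $s_x$ from Lemma~\ref{gauss} with $b+\eps$ in place of $b$. Then \eqref{twist} and \eqref{MKH} give
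\[
\sum Q_{k\varphi}(s_xu)\le Q_{k\varphi'}(u)+(\|H\|+b+2\eps)k+2\big((b+\eps)k\,\E_{k\varphi'}(u)\big)^{1/2}.
\]
Apply \eqref{count} and let $\eps\to0$ to get \eqref{change}.

Use coordinates centered and orthonormal at $p$, and let $\eps$ be small. If $\kappa_1=0$, put $\sigma_1=0$. Otherwise put $\sigma_1=(\kappa_1-\eps)g(|z|^2)$, where $g$ is smooth and concave, $g(t)=t$ near $0$, and $g$ is constant beyond a small value of $t$. Then $\sigma_1$ extends to $X$, and $\partial\dbar\sigma_1<\kappa_1h$ everywhere. Let $\sigma_2=2\eps|z|^2\chi(z/t_0)$, where $\chi$ is a cutoff function equal to one near $0$. For small $t_0$, the function $\sigma=\sigma_1+\sigma_2$ has $\partial\dbar\sigma=\kappa_1h+O(\eps)$ on the support of $\sigma_2$. The metric $\varphi'=\varphi-\sigma$ has curvature $\Theta'<0$ on $V$.

On the support of $\sigma_2$, the right side of \eqref{change} is $\kappa_1+O(\sqrt\eps)<C_1^*$, so $c(\cdot,\varphi')>0$ there. Off this support, either $\kappa_1=0$ and $\varphi'=\varphi$, or $\Theta'>0$ on all flat lines and Proposition~\ref{low} applies. By \eqref{local}, $\varphi'$ has a positive threshold.

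Let $\Gamma$ be the component containing $p$. If it has a strictly pseudoconvex point, take that point as $p_0$. Otherwise the hypothesis gives an open subset of $\Gamma$ on which $\dim\Nl=1$. This subset is foliated by complex curves \cite{Fr}, so $\Nl_{p_0}$ is flat at any of its points $p_0$. Proposition~\ref{up} then gives $\tr^+_{\Nl_{p_0}}\Theta'\ge c(p_0,\varphi')>0$. In both cases Proposition~\ref{prop} applies to $\varphi'$, and contradicts $\Theta'|_V<0$. \qed

\subsection{Plurisubharmonic envelopes}
In a special chart put $\phi=\max(\varphi,A(|z|^2-2))$. Take $A$ so large that $\phi=\varphi$ on $B_1$ and $\phi=A(|z|^2-2)$ outside $B_2$. Let $\hat\phi$ be the largest plurisubharmonic minorant of $\phi$ on $\Omega\cap B_4$, and put
\[
D=\phi-\hat\phi\ge0 .
\]
The envelope on $\Omega\cap B_3$ is the same, since the maximum of a minorant there with $A(|z|^2-2)$ extends to $\Omega\cap B_4$. By Poletsky's theorem \cite{Po}, $\hat\phi(z)$ is the infimum of $\langle\phi\rangle_f$ over discs $f$ in $\Omega\cap B_3$ with center $z$. Call such a disc \emph{$\delta$-extremal} if $\langle\phi\rangle_f\le\hat\phi(z)+\delta$.

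\begin{lemma}\label{harnack}
Let $y,z\in\Omega\cap B_{1/2}$ satisfy $|r(y)|\approx|r(z)|\approx\delta$, $|y'-z'|\lesssim\delta$ and $|y_n-z_n|\lesssim\delta^{3/4}$. Then $D(z)\lesssim D(y)+\sqrt\delta$.
\end{lemma}

\begin{proof}
By Taylor's formula, $y_n-z_n=ise^{-i\theta(z)}+O(\delta)$ for some real $s=O(\delta^{3/4})$. Apply Lemma~\ref{slide} with $R=\sqrt\delta$ to a $\delta$-extremal disc for $z$. The new center is within $O(\delta)$ of $y$. Translations in directions close to $-\n$ decrease $r$. So, for a large constant $K$, a further translation moves the center to any prescribed point of $\Delta=\{y-(K\delta+w)\n\mid|w|<\delta\}$ and keeps the disc in $\Omega$. Since $\phi$ is Lipschitz, $\hat\phi\le\hat\phi(z)+O(\sqrt\delta)$ on $\Delta$.

In the line $y+\C\n$, consider a neighborhood of width $\approx\delta$ of the segment from $y$ to $y-K\delta\n$. For a large constant $K'$, the function $\phi(y)+K'\delta-\hat\phi$ is nonnegative and superharmonic there. It is at least $D(z)-O(\sqrt\delta)$ on $\Delta$. A bounded number of applications of the mean value inequality proves the lemma.
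\end{proof}

\subsection{Localization of holomorphic sections}
From now on assume $N_k^1(Ck)\le k^M$ for large $k$, with $C>0$. Let $y\in B_{1/5}$ with $r(y)=-\delta$, and $J=\lfloor\delta^{-1/8}\rfloor$. For $1\le j\le J$ choose $z^j\in y+\C\n$ with $\Im z^j_n=\Im y_n+j\delta^{7/8}$, with $-2\delta\le r(z^j)\le-\delta$, and with
\begin{equation}\label{step}
\hat\phi(z^j-\delta^2\n)\ge\hat\phi(z^j)-O(\delta).
\end{equation}
This is possible because the bounded function $\hat\phi$ cannot drop by a large multiple of $\delta$ at each of $\lfloor1/\delta\rfloor$ consecutive steps. Define Lipschitz functions on $X$, constant outside $B_1$, by
\[
d_x(z)=\min(|z-x|,\tfrac14)\quad(x\in B_{3/4}),\qquad d_\infty(z)=\max(\tfrac12-|z|,0).
\]

\begin{lemma}\label{loc}
There are $a_0\in(0,1/8)$ and $c_0>0$ with the following property. Fix $a\in(0,a_0)$. If $\delta$ is small and $\delta^{-a}\le k\le\delta^{-a_0}$, then for more than half of the indices $j$ there are $x\in B_{3/4}\cup\{\infty\}$ and a plurisubharmonic function $v$ on $\Omega\cap B_3$ with
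\begin{equation}\label{peak}
v\le\phi-c_0k^{-1/2}d_x,\qquad v(z^j)\ge\hat\phi(z^j)-O(k^{-1}\log k).
\end{equation}
If $x\ne\infty$, there is also a holomorphic section of $E^k$ on $\Omega$, of $L^2$ norm at most one, whose squared length at $z^j-\delta^2\n$ is at least $k^{-O(1)}e^{-kD(z^j)}$.
\end{lemma}

\begin{proof}
We begin with an estimate of Agmon type. Let $\square$ be the Laplacian on $E^k$-valued $(0,1)$-forms on $\Omega$, with quadratic form $Q$ and norm $\|\cdot\|$. Let $S$ be its spectral subspace for $[0,Ck]$. Put $\sigma=c_0\sqrt k\,d_x$, with $c_0$ so small that $|\dbar\sigma|^2\le Ck/2$. Suppose that $\alpha$ is $\dbar$-closed and
\begin{equation}\label{orth}
\alpha\perp S,\qquad e^\sigma w\perp S,\quad\text{where }w=\square^{-1}\alpha\in S^\perp .
\end{equation}
Then $\dbar\,\dbar^*w=\alpha$. In the identity
\[
Q(e^\sigma w)=\Re\langle e^\sigma\alpha,e^\sigma w\rangle+\big\||\dbar\sigma|e^\sigma w\big\|^2,
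\]
the last term is at most half of the left side. Hence
\begin{equation}\label{agmon}
\|e^\sigma\dbar^*w\|\lesssim k^{-1/2}\|e^\sigma\alpha\| .
\end{equation}

Take a cutoff function $\chi$ supported in $B_{2/3}$ and equal to one on $B_{1/2}$. Write it as a sum of $O(k^n)$ smooth functions $\chi_x$, supported in $\{|z-x|<k^{-1/2}\}$ and with gradients $O(\sqrt k)$. Let $F_j$ be given by Lemma~\ref{interp} for the weight $k\hat\phi$ and the points $z^j-\delta^2\n$.

Let $I$ be any set of at least $J/2$ indices. It suffices to find one suitable $j\in I$. On $F=\sum_{i\in I}a_iF_i$ impose \eqref{orth} for each $\alpha=F\dbar\chi_x$ with the function $d_x$, and for $\alpha=F\dbar\chi$ with $d_\infty$. These are $O(k^{n+M})$ linear conditions, fewer than $J/2$ if $a_0$ is small. So there is a solution with $\max|a_i|=|a_j|=1$ for some $j\in I$. On $\Omega\cap B_4$ we have $F=s_\infty+\sum s_x$, where
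\[
s_x=\chi_xF-\dbar^*\square^{-1}(F\dbar\chi_x),\qquad s_\infty=(1-\chi)F+\dbar^*\square^{-1}(F\dbar\chi).
\]
All these terms are holomorphic. For $x\ne\infty$ they are sections on $\Omega$ of norm $O(J)$. Since $\phi\ge\varphi$, with equality on $B_1$, \eqref{agmon} gives for every $x$, including $\infty$,
\[
\int_{\Omega\cap B_4}|s_x|^2e^{2c_0\sqrt k\,d_x-k\phi}\lesssim J^2 .
\]
By \eqref{step}, one of the terms has $|s_x(z^j-\delta^2\n)|^2\gtrsim k^{-2n}e^{k\hat\phi(z^j)}$. For this $x$ put
\begin{equation}\label{log}
v(z)=k^{-1}\big(\log|s_x(z-\delta^2\n)|^2-K\log(1/\delta)\big).
\end{equation}
For a large constant $K$, the mean value inequality on balls of radius $\delta^2/2$ gives \eqref{peak}. If $x\ne\infty$, normalizing $s_x$ gives the required section.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
Fix $0<a<a_0/4$, and put $\eta=\delta^a$. We first show that, for small $\delta$ and $y$ as above,
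\begin{equation}\label{improve}
D(y)\le\eta\quad\Longrightarrow\quad D(y)\le\eta^{3/2}.
\end{equation}
Choose one point $z=z^j$ for which Lemma~\ref{loc} holds both with $k_1=\lceil1/\eta\rceil$ and with $k_2=k_1^4$. By Lemma~\ref{harnack}, $D(z)\lesssim\eta$. Let $f$ be a $\delta$-extremal disc for $z$, and let $\mu=\langle|\cdot-z|^2\rangle_f$. For either value of $k$, \eqref{peak} and $v(z)\le\langle v\rangle_f$ give
\begin{equation}\label{spread}
\langle d_x\rangle_f\lesssim k^{-1/2}\log k .
\end{equation}
If $x\ne\infty$, then $\mu\le\langle|\cdot-x|^2\rangle_f\lesssim\langle d_x\rangle_f$, because $z$ is the mean of $f$.

For $k_1$ we have $x\ne\infty$: otherwise \eqref{peak} and $d_\infty(z)\ge1/4$ would give $D(z)\gtrsim\sqrt\eta$. So $\mu=o(1)$, and therefore $\langle d_\infty\rangle_f\ge1/4-o(1)$. By \eqref{spread}, $x\ne\infty$ for $k_2$ as well, and so $\mu\lesssim\eta^2\log(1/\eta)$. Since $\phi+K|z|^2$ is plurisubharmonic for large $K$, we have $D(z)\le\delta+K\mu$. Lemma~\ref{harnack} now proves \eqref{improve}.

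Call a special chart \emph{good} if, for some $a>0$, $D\le|r|^a$ at all points of $\Omega\cap B_{1/5}$ close to $b\Omega$. We claim that a chart is good as soon as, for some $a>0$ and every small $\delta$, there is one point of $\Omega\cap B_{1/6}$ with $|r|\approx\delta$ and $D\le\delta^a$. After decreasing $a$, Lemma~\ref{harnack} gives a point of the connected set $\{r=-\delta\}\cap B_{1/5}$ where $D\le\delta^a$. By \eqref{improve} and Lemma~\ref{harnack}, this inequality passes from any point of that set to all its points within distance $\delta$. This proves the claim.

For suitable $A,A'>0$, the function $\varphi+Ar+A'r^2$ is plurisubharmonic near $p_0$, and it is at most $\varphi$ on $\Omega$ there. So a sufficiently small special chart at $p_0$ is good.

Next suppose that the balls $B_{1/6}$ of two special charts share a boundary point $p'$, and that the first chart is good. Apply the argument above to $y=p'-\delta\n$ with $k=k_1$. Since $x\ne\infty$, we get a section of $E^k$ on $\Omega$ of norm at most one. Its length is at least $k^{-O(1)}$ at a point that has depth $\approx\delta$ and tends to $p'$. Form \eqref{log} with this section in the second chart. It is a plurisubharmonic minorant of $\phi$, and it shows that $D\lesssim k^{-1}\log k$ at a point of $B_{1/6}$ of depth $\approx\delta$. So the second chart is good. As $\Gamma$ is connected, every special chart centered on $\Gamma$ is good.

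Finally, suppose that $\Theta<0$ on a flat line at $p\in\Gamma$. Restrict the corresponding maps $f_\nu$ to the disc of radius $1/2$, and translate them by $-2\tau_\nu^N\n$. For large $\nu$ we obtain discs $f$ in $\Omega$ with $|r(f(0))|\le3\tau_\nu^N$. Taylor's formula gives
\[
\tau_\nu^2\lesssim\varphi(f(0))-\langle\varphi\rangle_f\le D(f(0))\lesssim\tau_\nu^{Na}.
\]
This is impossible for $N>2/a$. \qed

\section{Two examples}\label{ex}

We now prove Theorem~\ref{examples}.

\subsection{A Levi-flat boundary}
Let $Y$ be an abelian surface whose flat metric $h_Y$ is the curvature of an ample bundle. Let $E$ be the pullback of the dual bundle to $X=Y\times\C$, and let $\Omega=Y\times\{|w|<1\}$, with the product metric. The flat lines are the lines tangent to $Y$, so $\kappa_1=0$. By the Bochner--Kodaira formula, the Laplacian of $Y$ on $E^k$-valued $(0,j)$-forms is at least $(2-j)k$. Separation of variables shows that $N_k^1(Ck)=0$ for $C<1$. Hence $C_1^*\ge1$.

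\subsection{Indefinite curvature in an intermediate degree}
We first find a weight on $\C^3$ whose Hessian in $(z_2,z_3)$ is the identity, but which admits a $(0,2)$-form of very small energy. For large $M$ and $\Lambda$, put
\begin{gather*}
\zeta=\Lambda z_1,\qquad a_2=M^2\zeta^2,\qquad a_3=M\zeta,\\
\phi=|\zeta|^2+|z_2|^2+|z_3|^2-2\Re(\bar z_2a_2+\bar z_3a_3).
\end{gather*}
Write forms as $u=e^{-\bar z_2a_2-\bar z_3a_3}\tilde u$. The weight becomes the standard Gaussian in $(\zeta,z_2,z_3)$, and $\dbar$ becomes $\sum d\bar z_j\wedge D_j$, where
\begin{gather*}
D_1=\Lambda\partial_{\bar\zeta},\qquad D_1^*=\Lambda(\bar\zeta-\partial_\zeta),\\
D_j=\partial_{\bar z_j}-a_j,\qquad D_j^*=\bar z_j-\partial_{z_j}-\bar a_j\qquad(j=2,3).
\end{gather*}
Let $F=1+\bar z_2\zeta^2/(2M^2)+\bar z_3\zeta/M$, $g_2=M^2(\bar\zeta+\partial_\zeta)F$ and $g_3=MF$. Then $D_1F=0$, and
\[
D_2^*F+\Lambda^{-1}D_1^*g_2=\bar z_2(F-1),\qquad D_3^*F+\Lambda^{-1}D_1^*g_3=\bar z_3(F-1)-\bar z_2\zeta/M .
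\]
Hence the form
\[
\tilde u=F\,d\bar z_2\wedge d\bar z_3+\Lambda^{-1}d\bar z_1\wedge(g_2\,d\bar z_3-g_3\,d\bar z_2)
\]
has Rayleigh quotient $O(M^{-2})+O_M(\Lambda^{-2})$. Fix $M$ and then $\Lambda$ large, and cut off. We get a smooth form $u$, compactly supported in a ball $B$, with $Q_\phi(u)<\frac14\|u\|_\phi^2$.

Let $\varphi=-A|z_1|^2+\frac12(|z_2|^2+|z_3|^2)$, with $A$ so large that $\phi-\varphi$ is strictly plurisubharmonic near $\overline B$. Extend $(\phi-\varphi)|_B$ to a smooth plurisubharmonic function $\psi_1$ on $\C^3$. Choose $b$ with $b+\overline B\subset\{\Re z_1>2\}$. Let $\psi_0$ be a regularized maximum of $0$ and $\psi_1(z-b)+K(\Re z_1-1)$, with $K$ large. Then $\psi_0$ vanishes near $0$, and $\psi_0+\varphi-\phi(\cdot-b)$ is pluriharmonic on $b+B$. Put
\[
\psi(z)=\sum_\nu m_\nu^{-1}\psi_0(\sqrt{k_\nu}\,z).
\]
The integers $k_\nu$ and $m_\nu$ are chosen inductively. Take $k_\nu$ so large that the earlier terms vanish on $(b+B)/\sqrt{k_\nu}$. Then take $m_\nu\ge k_\nu^\nu$ so large that the new term has $C^\nu$ norm at most $2^{-\nu}/m_{\nu-1}$ on $\{|z|\le\nu\}$. The function $\psi$ is smooth and plurisubharmonic. Uniformly for $m_\nu\le m\le m_\nu+\sqrt{m_\nu}$,
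\[
(m\psi+k_\nu\varphi)(z/\sqrt{k_\nu})\to\psi_0+\varphi\quad\text{in }C^1(b+B).
\]
So for large $\nu$ and each such integer $m$, there is a $(0,2)$-form $u_m$ on $\C^3$, supported near $0$, whose Rayleigh quotient for the weight $m\psi+k_\nu\varphi$ is less than $k_\nu/4$.

Let $\chi$ be smooth and convex, zero on $[0,1]$ and increasing afterwards. On $X=\C^3\times\C$ take
\[
\Omega=\{|w|^2e^{\psi(z)}+\chi(|z|^2)<1\},\qquad h=|dz|^2+e^\psi|dw+w\,\partial\psi|^2,
\]
and the trivial bundle with weight $\varphi(z)$. The domain is smooth, bounded and pseudoconvex, and it is strictly pseudoconvex where $|z|>1$. Where $|z|\le1$, its complex tangent space has the orthonormal frame $L_j=\partial_{z_j}-w\psi_{z_j}\partial_w$, $1\le j\le3$. Every $2$-plane in this space meets the span of $L_2$ and $L_3$. Hence $\kappa_2\ge1/2$.

The fields $L_j$ are dual to the $dz_j$, commute, and are divergence free for $dV_h=e^\psi dV$. Therefore $w^mu_m$ is a test form, and
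\[
\dbar(w^mu_m)=w^m\dbar u_m,\qquad\dbar^*_{k\varphi}(w^mu_m)=w^m\dbar^*_{m\psi+k\varphi}u_m .
\]
The integral of $|w|^{2m}e^\psi$ over a fiber of $\Omega$ is $\pi e^{-m\psi}/(m+1)$ when $|z|\le1$. So the Rayleigh quotient is unchanged. Forms with different $m$ are orthogonal for both the norm and $Q_{k\varphi}$. Thus $N^2_{k_\nu}(k_\nu/4)\ge\sqrt{m_\nu}\ge k_\nu^{\nu/2}$, and $C_2^*\le1/4<\kappa_2$. \qed

\end{document}
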